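\documentclass[reqno, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb, amsmath, tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[left=3.25cm,right=3.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\Fr{\mathbb{F}}
\def\Hom{\mathrm{Hom}}
\def\Ext{\mathrm{Ext}}
\def\SO{\mathrm{SO}}
\def\Pinm{\mathrm{Pin}^-}
\def\RP{\mathbb{R}\mathrm{P}}

\begin{document}

\title{A short computation of cohomotopy groups in co-degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{cohomotopy, framed links, twisted homology, obstruction cocycle}
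\subjclass{55Q55, 57R15, 55N25}

\begin{abstract}
We give a short proof of the theorem of Jung and Rot that determines the group of homotopy classes of maps from a closed $(n+1)$-manifold, orientable or not, to the $n$-sphere for $n \geq 3$.
We describe this group in terms of twisted $1$-cycles and a cocycle representing $w_1^2 + w_2$.
The description comes from one formula for the obstruction to framing a bordism.
Both the kernel of the map to homology and the group extension can be read off from it.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a closed connected smooth manifold of dimension $n+1$, where $n \geq 3$.
The Pontryagin--Thom construction identifies the cohomotopy group $\pi^n(X) = [X, S^n]$ with the group $\Fr_1(X)$ of normally framed links in $X$, taken up to framed bordism in $X \times [0,1]$ and added by disjoint union.
A framed link has a fundamental class with coefficients in the orientation sheaf $o_X$, and this defines the \emph{forgetful map}
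\[
    h \colon \Fr_1(X) \to H_1(X; o_X).
\]

In cohomological terms, the kernel of $h$ was found by Steenrod~\cite{St}.
The resulting group extension was studied by Taylor~\cite{Ta}, using the work of Larmore and Thomas~\cite{LT} on principal fibrations.
On the geometric side, Repov\v{s}, Skopenkov and Spaggiari~\cite{RSS} counted the fibers of $h$ for oriented $X$.
Kirby, Melvin and Teichner~\cite{KMT} determined the group for oriented $4$-manifolds, and Kosanovi\'c~\cite{Ks} recovered their result from the homology of the frame bundle.
Konstantis~\cite{Kn} treated spin manifolds, and Jung and Rot~\cite{JR} the general case.

The answer distinguishes two types of manifolds.
Following~\cite{JR}, we call $X$ of \emph{type~I} if $w_1^2(X) + w_2(X)$ is non-zero on the mod~$2$ reduction of some class in $H_2(X; o_X)$, and of \emph{type~II} otherwise.
Equivalently, $X$ is of type~I if it contains a closed surface with orientable normal bundle that has odd self-intersection (for $n = 3$) or whose normal bundle is non-trivial (for $n \geq 4$); see Proposition~\ref{prop:types}.

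\begin{theorem}[Jung--Rot]\label{thm:main}
For $X$ of type~I, the map $h$ is an isomorphism.
For $X$ of type~II, it is part of a short exact sequence
\begin{equation}\label{eq:ses}
    0 \longrightarrow \ZZ_2 \longrightarrow \Fr_1(X) \overset{h}{\longrightarrow} H_1(X; o_X) \longrightarrow 0,
\end{equation}
and the class of this extension is the unique preimage of $w_1^2(X) + w_2(X)$ under the map $\delta$ in the universal coefficient sequence
\begin{equation}\label{eq:uct}
    0 \to \Ext(H_1(X; o_X), \ZZ_2) \overset{\delta}{\to} H^2(X; \ZZ_2) \to \Hom(H_2(X; o_X), \ZZ_2) \to 0.
\end{equation}
\end{theorem}

The proofs in~\cite{KMT, JR} first find the kernel of $h$, separately for each type.
They then translate the extension into a functional on $2$-torsion classes, relate it to a Bockstein homomorphism, and evaluate it by constructing framed bordisms near a characteristic curve of a surface.
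We replace all of these steps by writing down the group itself.
Let $C_*$ be the singular chain complex of $X$ with coefficients in $o_X$, and let $Z_1 \subset C_1$ be the group of cycles.

\begin{theorem}\label{thm:presentation}
There are a cocycle $\omega \colon C_2 \to \ZZ_2$ representing $w_1^2(X) + w_2(X)$ and an isomorphism
\[
    \Phi \colon \Fr_1(X) \overset{\cong}{\longrightarrow} G := (Z_1 \oplus \ZZ_2) \big/ \{ (\partial c, \omega(c)) : c \in C_2 \}
\]
under which $h$ becomes the map $[z, \epsilon] \mapsto [z]$.
\end{theorem}

Theorem~\ref{thm:main} follows from this by the definition of $\delta$.
The proof of Theorem~\ref{thm:presentation} rests on a single computation, Proposition~\ref{prop:key}, which is the same for both types, for all $n \geq 3$, and for orientable and non-orientable $X$.
It uses general position and basic properties of $w_2$.
Unlike the homotopical approach, it needs no cohomology operations, Postnikov towers or duality.

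Several ingredients are borrowed.
The second coordinate of $\Phi$ is Pontryagin's invariant of framed links in Euclidean space~\cite{Po}, which Konstantis~\cite{Kn} adapted to spin manifolds and Jung and Rot~\cite{JR} to $\Pinm$ manifolds.
The relative class $w_2$ of a connected bordism is the main tool of~\cite{RSS}, and the bundle $TX \oplus \det TX$ is the usual device for handling $\Pinm$-structures~\cite{KT}.
Our contribution is to use Pontryagin's invariant when no such structure exists.
It then fails to be a bordism invariant, but the failure is exactly the cocycle $\omega$.

Section~\ref{sec:prelim} collects standard facts on chains and framings.
Section~\ref{sec:key} contains the obstruction formula.
We prove Theorem~\ref{thm:presentation} in Section~\ref{sec:presentation} and deduce Theorem~\ref{thm:main} in Section~\ref{sec:types}.

\section{Preliminaries}\label{sec:prelim}

A \emph{coorientation} of a submanifold is an orientation of its normal bundle $\nu$.
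A \emph{bordism} from $L_0$ to $L_1$ is a compact surface $\Sigma \subset X \times [0,1]$ with boundary $L_0 \times \{0\} \sqcup L_1 \times \{1\}$ that is a product near its boundary.
We fix a Riemannian metric on $X$ and write $t$ for the coordinate on $[0,1]$.
A \emph{framing} of an oriented vector bundle is a positive trivialization up to homotopy.
Triangulations have ordered vertices, so that their simplices are singular simplices.
Recall that a triangulation of the boundary of a surface extends over the surface.

\subsection*{Twisted chains}

The group $C_k$ is generated by pairs $(\sigma, o)$ of a singular $k$-simplex $\sigma$ in $X$ and an orientation $o$ of $\sigma^* TX$, with $(\sigma, -o) = -(\sigma, o)$.
It is free abelian, and $\Hom(C_*, \ZZ_2)$ is the ordinary mod~$2$ cochain complex of $X$.
Thus~\eqref{eq:uct} is the universal coefficient sequence of the complex $C_*$, see~\cite[Theorem~3.2]{Ha}.

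A triangulated cooriented link $L$ has a fundamental cycle $z_L \in Z_1$.
It is the sum of the edges of $L$, where $X$ is oriented along an edge by the coorientation followed by the direction of the edge.
By definition, $h[L, \varphi] = [z_L]$.
Likewise, a triangulated cooriented bordism $\Sigma$ from $L_0$ to $L_1$ has a fundamental chain $c_\Sigma \in C_2$.
It is the sum of the triangles of $\Sigma$ projected to $X$, where $(o, \partial_t)$ is the coorientation followed by the orientation of the triangle.
We have
\[
    \partial c_\Sigma = z_{L_0} - z_{L_1}.
\]

Conversely, chains of low dimension come from submanifolds.
This is classical (compare~\cite[pp.~108--109]{Ha}), and we include the argument for twisted coefficients.

\begin{lemma}\label{lem:realize}
\leavevmode
\begin{enumerate}[i)]
    \item Let $L$ be a non-empty triangulated cooriented link, and let $c \in C_2$ satisfy $\partial c = z_L$.
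    Then there is a connected triangulated cooriented bordism $\Sigma$ from $L$ to $\varnothing$ such that $c_\Sigma - c$ is a boundary.
    \item Every class in $H_1(X; o_X)$ or $H_2(X; o_X)$ is represented by a non-empty closed cooriented submanifold of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Write $c$ as a sum of generators $(\sigma_i, o_i)$, allowing repetitions.
Among the terms of $\partial c$, set aside one for each edge of $L$ and group the others into cancelling pairs.
Gluing the triangles along these pairs gives a compact surface $\Sigma$ and a map $f \colon \Sigma \to X$ that identifies $\partial \Sigma$ with $L$.
Because the paired terms cancel, the $o_i$ fit together to an isomorphism $o_\Sigma \cong f^* o_X$, and $f_*[\Sigma, \partial\Sigma] = [c]$ in $H_2(X, L; o_X)$.
Since $X$ is connected, we can join the components of $\Sigma$ by tubes mapped along paths in $X$, attached so that this isomorphism extends.
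This does not change the class.
As $\dim (X \times [0,1]) \geq 5$, general position allows us to homotope $(f, 0)$ relative to $\partial \Sigma$ to an embedded bordism, and the isomorphism $o_\Sigma \cong f^* o_X$ coorients it.
Triangulate it, extending the triangulation of $L$.
Then $c_\Sigma - c$ is a cycle whose class vanishes in $H_2(X, L; o_X)$.
It is a boundary because $H_2(L; o_X) = 0$.

ii) The same gluing, applied to a cycle, gives a map of a closed curve or surface into $X$.
A generic perturbation is an embedding, except that a surface in a $4$-manifold may have transverse double points.
In a small oriented ball around such a point, the two sheets are oriented disks bounded by a Hopf link, and we replace them by an oriented annulus with the same boundary.
The zero class is represented by a small circle or sphere.
\end{proof}

\subsection*{Framings over surfaces}

Let $E$ be an oriented vector bundle over a compact surface $\Sigma$, and let $\alpha$ be a framing of $E$ over $\partial \Sigma$.
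Cap off $\Sigma$ with disks to a closed surface $\widehat\Sigma$, and use $\alpha$ to extend $E$ to a bundle $\widehat E$ that is trivialized over the disks.
We put
\[
    w_2(E, \alpha) := \langle w_2(\widehat E), [\widehat\Sigma]_2 \rangle \in \ZZ_2.
\]
By the Whitney sum formula, this number is additive under direct sums.
Now let $E$ have rank $k \geq 3$.
Since $\pi_1(\SO(k)) = \ZZ_2$, it has exactly two framings over each circle.
The description of $w_2$ as an obstruction class~\cite[\S 12]{MS} gives the following.
\begin{enumerate}[(F1)]
    \item Extend $\alpha$ in any way over the $1$-skeleton of a triangulation. Then $w_2(E, \alpha)$ counts, mod~$2$, the triangles over which this trivialization does not extend.
    \item Changing $\alpha$ on one boundary circle changes $w_2(E, \alpha)$ by $1$.
    \item If $\Sigma$ is connected, then $\alpha$ extends over $\Sigma$ if and only if $w_2(E, \alpha) = 0$.
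\end{enumerate}

\subsection*{The cocycle}

For any vector bundle $V$, the sum $V \oplus \det V$ is canonically oriented by the bases $(b_1, \dots, b_k, b_1 \wedge \dots \wedge b_k)$, and its second Stiefel--Whitney class is $w_1^2(V) + w_2(V)$.
We set
\[
    \xi := TX \oplus \det TX.
\]
Choose a positive basis of $\xi$ at every point of $X$.
Along every singular $1$-simplex, choose a trivialization of $\xi$ that agrees with these bases at the endpoints.
No continuity is required of these choices, which we denote collectively by $\tau$.
For a singular $2$-simplex $\sigma$, let $\omega(\sigma) \in \ZZ_2$ be $0$ if $\tau$ extends from $\partial \Delta^2$ to a trivialization of $\sigma^* \xi$, and $1$ otherwise.
This is the obstruction cocycle of $\xi$ on the singular complex of $X$, so
\[
    [\omega] = w_2(\xi) = w_1^2(X) + w_2(X).
\]

\section{The obstruction to framing a bordism}\label{sec:key}

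Let $(L, \varphi)$ be a triangulated framed link, with $\varphi = (\varphi_1, \dots, \varphi_n)$ orthonormal.
The bundle $\xi|_L$ has two distinguished framings.
One is $\tau$, assembled along the edges of $L$.
The other is
\[
    \bar\varphi := (\varphi_1, \dots, \varphi_n, \, v, \, \varphi_1 \wedge \dots \wedge \varphi_n \wedge v),
\]
where $v$ is a unit tangent field of $L$.
Replacing $v$ by $-v$ rotates the last two vectors by $\pi$, so the framing $\bar\varphi$ does not depend on $v$.
We define
\[
    \kappa(L, \varphi) := \#\{ \text{components of $L$ on which $\bar\varphi$ and $\tau$ are homotopic} \} \bmod 2.
\]

\begin{prop}\label{prop:key}
Let $(L_0, \varphi^0)$ and $(L_1, \varphi^1)$ be framed links, and let $\Sigma$ be a triangulated cooriented bordism between the underlying cooriented links.
Then, with $\varphi = \varphi^0 \sqcup \varphi^1$,
\begin{equation}\label{eq:key}
    w_2(\nu_\Sigma, \varphi) = \omega(c_\Sigma) + \kappa(L_0, \varphi^0) + \kappa(L_1, \varphi^1).
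\end{equation}
\end{prop}

\begin{proof}
Let $b$ be the number of boundary circles of $\Sigma$.
We pull $\xi$ back to $\Sigma$ and compute $w_2(\xi, \bar\varphi)$ in two ways.

First, $w_2(\xi, \tau) = \omega(c_\Sigma)$ by (F1).
Counting the circles on which $\bar\varphi$ differs from $\tau$ and applying (F2), we get
\begin{equation}\label{eq:first}
    w_2(\xi, \bar\varphi) = \omega(c_\Sigma) + b + \kappa(L_0, \varphi^0) + \kappa(L_1, \varphi^1).
\end{equation}

Second, along $\Sigma$ we have $TX \oplus \RR \partial_t = \nu_\Sigma \oplus T\Sigma$, and the coorientation identifies $\det TX$ with $\det T\Sigma$.
Hence
\[
    TX \oplus \RR \partial_t \oplus \det TX \cong \nu_\Sigma \oplus \eta, \qquad \text{where } \eta := T\Sigma \oplus \det T\Sigma.
\]
Over $\partial \Sigma$, the framing $\bar\varphi$ with $\partial_t$ inserted corresponds to the sum of $\varphi$ and the framing $\beta := (v, \partial_t, v \wedge \partial_t)$ of $\eta$.
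Therefore $w_2(\xi, \bar\varphi) = w_2(\nu_\Sigma, \varphi) + w_2(\eta, \beta)$.

The bundle $\eta$ extends over $\widehat\Sigma$ as $T\widehat\Sigma \oplus \det T\widehat\Sigma$.
This extension has vanishing $w_2$, because on a closed surface $w_1^2$ and $w_2$ both give the Euler characteristic mod~$2$.
So $w_2(\eta, \gamma) = 0$, where $\gamma$ is the boundary framing that is constant on each capping disk.
The frame $(v, \partial_t)$ consists of the tangent and the normal of the boundary of such a disk, and makes one full turn around it.
Thus $\beta$ differs from $\gamma$ on every boundary circle, and $w_2(\eta, \beta) = b$ by (F2).
We conclude that $w_2(\xi, \bar\varphi) = w_2(\nu_\Sigma, \varphi) + b$.
Comparison with~\eqref{eq:first} proves the formula.
\end{proof}

\section{The group of framed links}\label{sec:presentation}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
For a triangulated framed link we put
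\[
    \Phi(L, \varphi) := [z_L, \kappa(L, \varphi)] \in G.
\]
This is additive under disjoint union, and its image in $H_1(X; o_X)$ is $h[L, \varphi]$.

\emph{The map $\Phi$ is well defined on $\Fr_1(X)$.}
Let $\Sigma$ be a framed bordism from $(L_0, \varphi^0)$ to $(L_1, \varphi^1)$, and extend the triangulations of $L_0$ and $L_1$ over $\Sigma$.
The left side of~\eqref{eq:key} vanishes, so
\[
    (z_{L_0}, \kappa(L_0, \varphi^0)) - (z_{L_1}, \kappa(L_1, \varphi^1)) = (\partial c_\Sigma, \omega(c_\Sigma)),
\]
which is zero in $G$.
The case $\Sigma = L \times [0,1]$ shows that the triangulation of a link plays no role.

\emph{It is injective.}
Suppose that $\Phi(L, \varphi) = 0$ with $L \neq \varnothing$.
Then $z_L = \partial c$ and $\kappa(L, \varphi) = \omega(c)$ for some $c \in C_2$.
Lemma~\ref{lem:realize}\,i) provides a connected cooriented bordism $\Sigma$ from $L$ to $\varnothing$ with $\omega(c_\Sigma) = \omega(c)$.
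By~\eqref{eq:key} we have $w_2(\nu_\Sigma, \varphi) = 0$.
So $\varphi$ extends over $\Sigma$ by (F3), and $[L, \varphi] = 0$.

\emph{It is surjective.}
Let $[z, \epsilon] \in G$.
By Lemma~\ref{lem:realize}\,ii) there is a non-empty cooriented link $L$ with $z - z_L = \partial c$ for some $c$, and then $[z, \epsilon] = [z_L, \epsilon + \omega(c)]$.
The oriented bundle $\nu_L$ has a framing $\varphi$.
Changing $\varphi$ on one component changes $\kappa(L, \varphi)$, because $\pi_1(\SO(n)) \to \pi_1(\SO(n+2))$ is an isomorphism.
Hence both $[z_L, 0]$ and $[z_L, 1]$ are values of $\Phi$.
\end{proof}

\section{Manifolds of type I and II}\label{sec:types}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:presentation}, we may replace $h$ by the surjection $G \to H_1(X; o_X)$.
Since $[\partial c, \epsilon] = [0, \epsilon + \omega(c)]$, its kernel consists of $[0,0]$ and $[0,1]$.
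These two elements coincide exactly when there is a $2$-cycle $c$ with $\omega(c) = 1$, that is, when $X$ is of type~I.
This proves the first assertion and the exactness of~\eqref{eq:ses}.

Let $X$ be of type~II.
Then $\omega$ vanishes on $2$-cycles, so $\omega = \rho \circ \partial$ for a homomorphism $\rho \colon B_1 \to \ZZ_2$ on the group of $1$-boundaries.
The relations $[\partial c, 0] = [0, \omega(c)]$ say that the diagram
\[
    \begin{tikzcd}
        0 \arrow[r] & B_1 \arrow[r] \arrow[d, "\rho"] & Z_1 \arrow[r] \arrow[d, "{z \mapsto [z,0]}"] & H_1(X; o_X) \arrow[r] \arrow[d, equal] & 0 \\
        0 \arrow[r] & \ZZ_2 \arrow[r] & G \arrow[r] & H_1(X; o_X) \arrow[r] & 0
    \end{tikzcd}
\]
commutes.
The top row is a free resolution.
So the class of the bottom row in
\[
    \Ext(H_1(X; o_X), \ZZ_2) = \operatorname{coker}\big( \Hom(Z_1, \ZZ_2) \to \Hom(B_1, \ZZ_2) \big)
\]
is $[\rho]$, see~\cite[\S 5.5]{Sp}.
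By the definition of $\delta$,
\[
    \delta[\rho] = [\rho \circ \partial] = [\omega] = w_1^2(X) + w_2(X).
\]
This preimage is unique because $\delta$ is injective.
\end{proof}

It remains to check that the two descriptions of the types in the introduction agree.
Both are used in~\cite{JR}.

\begin{prop}\label{prop:types}
The manifold $X$ is of type~I if and only if it contains a closed surface with orientable normal bundle that has odd self-intersection (for $n = 3$) or whose normal bundle is non-trivial (for $n \geq 4$).
\end{prop}

\begin{proof}
For a closed cooriented surface $\Sigma \subset X$, formula~\eqref{eq:key} applied to $\Sigma \times \{\frac12\}$ gives $\langle w_2(\nu_\Sigma), [\Sigma]_2 \rangle = \omega(c_\Sigma)$.
By Lemma~\ref{lem:realize}\,ii), the connected surfaces of this kind generate $H_2(X; o_X)$.
So $X$ is of type~I if and only if one of them has $w_2(\nu_\Sigma) \neq 0$.
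For $n = 3$, this means that its self-intersection is odd.
For $n \geq 4$, the bundle $\nu_\Sigma$ has rank at least $3$, and by (F3) it means that $\nu_\Sigma$ is non-trivial.
\end{proof}

\begin{remark}
If $X$ admits a $\Pinm$-structure, then $\omega = a \circ \partial$ for some cochain $a \colon C_1 \to \ZZ_2$.
The map $[z, \epsilon] \mapsto \epsilon + a(z)$ is then well defined on $G$.
Hence $[L, \varphi] \mapsto \kappa(L, \varphi) + a(z_L)$ is an explicit splitting of~\eqref{eq:ses}.
\end{remark}

\begin{example}
For $X = \RP^m$ with $m = n+1 \geq 4$, the class $w_1^2 + w_2$ is $\binom{m+2}{2}$ times the generator of $H^2(X; \ZZ_2)$.
It is therefore non-zero exactly for $m \equiv 0, 1 \bmod 4$.
For even $m$, we have $H_1(X; o_X) = 0$, and the $2$-cell is a twisted cycle.
For odd $m$, we have $H_1(X; o_X) = \ZZ_2$ and $H_2(X; o_X) = 0$.
So for $m \equiv 0, 1, 2, 3 \bmod 4$, the group $\pi^n(\RP^m)$ is $0$, $\ZZ_4$, $\ZZ_2$, $\ZZ_2 \oplus \ZZ_2$ respectively, as found in~\cite{JR}.
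\end{example}

\end{document}
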